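\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\title[Polynomial decay for graphical partitions]{A short proof of polynomial decay for graphical partitions and partition comparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tle}{\trianglelefteq}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{abstract}
Melczer, Michelen and Mukherjee showed that the fraction of partitions of $n$ that are degree sequences of simple graphs is $O(n^{-0.003297210314})$. We give a short elementary proof of the stronger bound $O(n^{-1/50})$. The large Frobenius coordinates of a random partition can be replaced by independent coin flips at the cost of a constant factor, and the bound then follows from a linear recurrence. The same estimate holds for the chance that one random partition dominates another.
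\end{abstract}

\maketitle

\section{Introduction}

A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$ is \emph{graphical} when some simple graph has the parts of $\lambda$ as its vertex degrees. Erd\H{o}s and Gallai~\cite{EG} characterized these partitions by a system of inequalities. We need only the easy half of their theorem, in a form attributed to Nash-Williams. Write $\lambda'$ for the conjugate of $\lambda$, and $D(\lambda)=\max\{k:\lambda_k\ge k\}$ for the side of its Durfee square.

\begin{lemma}[Erd\H{o}s--Gallai]\label{lem:EG}
If $\lambda$ is graphical, then $\sum_{i\le k}(\lambda_i+1)\le\sum_{i\le k}\lambda_i'$ for all $k\le D(\lambda)$.
\end{lemma}

\begin{proof}
Counting edges at the $k$ vertices of largest degree gives $\sum_{i\le k}\lambda_i\le k(k-1)+\sum_{i>k}\min(\lambda_i,k)$. The last sum counts the cells of the Young diagram in the first $k$ columns and below row $k$, so it equals $\sum_{i\le k}\lambda_i'-k^2$.
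\end{proof}

Similar inequalities define the \emph{dominance order}: $\lambda\preceq\mu$ means that $\sum_{i\le k}\lambda_i\le\sum_{i\le k}\mu_i$ for all $k$. For independent uniformly random partitions $\lambda,\mu$ of $n$, put
\[
p(n)=\P(\lambda\text{ is graphical}),\qquad r(n)=\P(\lambda\preceq\mu).
\]
Wilf conjectured that $p(n)\to0$, and Macdonald~\cite[Ch.~I, \S1, Ex.~18]{Mac} raised the same question for $r(n)$. Erd\H{o}s and Richmond~\cite{ER} proved that $\limsup p(n)\le0.4258$ and that $p(n)=\Omega(n^{-1/2})$ for even $n$. Pittel~\cite{Pit99} showed that both probabilities tend to zero, and later~\cite{Pit18} bounded them by $\exp(-0.11\log n/\log\log n)$ for large $n$.

Polynomial decay is due to Melczer, Michelen and Mukherjee~\cite{MMM}, who proved that $p(n)$ and $r(n)$ are $O(n^{-0.003297210314})$. Theirs is the only earlier proof that we know. It starts from Pittel's total variation approximation for the longest rows and columns of $\lambda$, which rests on a saddle-point analysis~\cite{Pit18}. It then linearizes a functional of two exponential random walks, passes to Brownian motion through a Koml\'os--Major--Tusn\'ady coupling, and applies an inequality of Li and Shao for Gaussian processes. The proof below needs none of these four steps, and it gives a larger exponent.

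\begin{theorem}\label{thm:main}
There is a constant $C$ such that $p(n)\le Cn^{-1/50}$ for all $n\ge1$.
\end{theorem}

Two observations make the proof short. First, for an upper bound we do not have to approximate the law of $\lambda$. It is enough to bound it by a constant multiple of a simpler law. In Frobenius coordinates, the Hardy--Ramanujan formula and one Fourier estimate give such a bound, and Lemma~\ref{lem:EG} yields conditions that are exactly linear in independent variables. Second, we can test these conditions at about $(\log n)/25$ scales, each dominated by its own block of variables. If the condition at some scale holds because of an unusual contribution from a distant block, we discard only the scales in between. This gives a linear recurrence, whose coefficients are bounded by Chebyshev's inequality and the central limit theorem.

Dominance leads to the very same linear conditions, so we also obtain the following.

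\begin{theorem}\label{thm:comparable}
There is a constant $C$ such that $r(n)\le Cn^{-1/50}$ for all $n\ge1$.
\end{theorem}

Several ingredients come from earlier work. Viewing a random partition as a conditioned independent sequence is Fristedt's device~\cite{Fri}. The version for Frobenius coordinates is the well-known free fermion model (see~\cite{BB}), and Blum~\cite{Blum} has used these coordinates for graphical partitions. Lemma~\ref{lem:hinge} is the classical convexity argument for majorization~\cite{HLP}, and Lemma~\ref{lem:fourier} is an estimate of the type proved by Hal\'asz~\cite{Hal}. Both~\cite{Pit18} and~\cite{MMM} gain a constant factor at each of many separated scales, as we do. The process $F$ below is an integrated random walk, and such walks were used in~\cite{BDGJS} to count degree sequences with a given number of vertices.

\section{Graphicality and Dominance}

Both theorems are trivial for bounded $n$, so we assume that $n$ is large. All implied constants are absolute. Set
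\[
m=\frac{\sqrt{6n}}{\pi},\qquad q=e^{-1/m},\qquad w_x=\frac{q^x}{1+q^x}.
\]
Let $A$ be a random subset of $\{0,1,2,\dots\}$ that contains each $x$ independently with probability $w_x$, and let $B$ be an independent copy of $A$. Both sets are almost surely finite, since $\sum w_x<\infty$. The variables $\xi_x=\one_B(x)-\one_A(x)$ are independent and symmetric. Define
\[
F(t)=\sum_{x>t}(x-t)\,\xi_x .
\]

\subsection{Reducing to independent variables}

We first bound $p(n)$ and $r(n)$ by the probability that $F$ stays nonnegative.

\begin{prop}\label{prop:reduce}
We have $\max\{p(n),r(n)\}=O\big(\P(F(t)\ge0\text{ for all }t\ge m)\big)$.
\end{prop}

Encode a partition $\lambda$ of $n$ by its (shifted) Frobenius coordinates
\[
A_\lambda=\{\lambda_i-i+1:1\le i\le D(\lambda)\},\qquad B_\lambda=\{\lambda_i'-i:1\le i\le D(\lambda)\}.
\]
These numbers count the cells of row $i$ on or to the right of the diagonal, and the cells of column $i$ strictly below it. Both lists are strictly decreasing. Hence the map $\lambda\mapsto(A_\lambda,B_\lambda)$ is injective, and
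\begin{equation}\label{eq:constraints}
|A_\lambda|=|B_\lambda|,\qquad \Sigma A_\lambda+\Sigma B_\lambda=n,
\end{equation}
where $\Sigma S$ is the sum of the elements of $S$. For finite sets $S,T$ of nonnegative integers, write $S\tle T$ if
\[
\sum_{x\in S}(x-t)_+\le\sum_{x\in T}(x-t)_+\qquad\text{for all }t\ge m,
\]
where $y_+=\max(y,0)$. This relation depends only on the elements larger than $m$. The event in Proposition~\ref{prop:reduce} is $\{A\tle B\}$.

\begin{lemma}\label{lem:hinge}
If $\lambda$ is graphical, then $A_\lambda\tle B_\lambda$. If $\lambda\preceq\mu$, then $A_\lambda\tle A_\mu$.
\end{lemma}

\begin{proof}
Fix $t\ge m$, and let $k\le D(\lambda)$ be the number of elements of $A_\lambda$ larger than $t$. Then
\[
\sum_{x\in A_\lambda}(x-t)_+=\sum_{i\le k}(\lambda_i-i+1-t).
\]
If $\lambda$ is graphical, Lemma~\ref{lem:EG} bounds this by $\sum_{i\le k}(\lambda_i'-i-t)\le\sum_{x\in B_\lambda}(x-t)_+$. If $\lambda\preceq\mu$, it is at most $\sum_{i\le k}(\mu_i-i+1-t)\le\sum_{x\in A_\mu}(x-t)_+$, because any terms with $i>D(\mu)$ are negative.
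\end{proof}

The next estimate will let the elements below $m$ absorb the two constraints~\eqref{eq:constraints}.

\begin{lemma}\label{lem:fourier}
Let $M=\lfloor m\rfloor$, and put
\[
U=\sum_{x=1}^M\big(\one_A(x)-\one_B(x)\big),\qquad V=\sum_{x=1}^Mx\big(\one_A(x)+\one_B(x)\big).
\]
Then $\P(U=u,\,V=v)=O(1/n)$, uniformly in the integers $u$ and $v$.
\end{lemma}

\begin{proof}
Let $\phi_x$ be the characteristic function of $\one_A(x)$. For $x\le M$ we have $1/4\le w_x\le1/2$, so
\[
|\phi_x(\theta)|=\big(1-2w_x(1-w_x)(1-\cos\theta)\big)^{1/2}\le e^{-(1-\cos\theta)/6}.
\]
Now $\E e^{\ii(\alpha U+\beta V)}=\prod_{x=1}^M\phi_x(\beta x+\alpha)\phi_x(\beta x-\alpha)$, and
\[
2-\cos(\beta x+\alpha)-\cos(\beta x-\alpha)=2-2\cos\alpha\cos\beta x\ge\sin^2\alpha+\sin^2\beta x .
\]
Put $s(\beta)=\sum_{x=1}^M\sin^2\beta x$. Since $\sin^2$ is even and has period $\pi$, Fourier inversion gives
\[
\P(U=u,\,V=v)\le\int_0^{\pi/2}e^{-M(\sin^2\alpha)/6}\,d\alpha\cdot\int_0^{\pi/2}e^{-s(\beta)/6}\,d\beta .
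\]
As $\sin y\ge y/3$ on $[0,2]$, the first integral is $O(M^{-1/2})$, and $s(\beta)\ge\beta^2M^3/27$ for $0\le\beta\le2/M$. For $2/M\le\beta\le\pi/2$, we sum a geometric series and use $\sin\beta\ge2\beta/\pi$ to get
\[
s(\beta)=\frac M2-\frac12\operatorname{Re}\sum_{x=1}^Me^{2\ii\beta x}\ge\frac M2-\frac1{2\sin\beta}\ge\frac M2-\frac{\pi M}8\ge\frac M{10}.
\]
So the second integral is $O(M^{-3/2})$, and the product is $O(M^{-2})=O(1/n)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
There is an absolute constant $C_0$ with the following property. Let $\mathcal E$ be a family of pairs of finite sets, membership in which depends only on the elements larger than $m$. Then a uniformly random partition $\lambda$ of $n$ satisfies
\[
\P\big((A_\lambda,B_\lambda)\in\mathcal E\big)\le C_0\,\P\big((A,B)\in\mathcal E\big).
\]
\end{lemma}

\begin{proof}
For finite sets $S,T$ we have $\P(A=S,\,B=T)=q^{\Sigma S+\Sigma T}/Z$, where
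\[
Z=\prod_{x\ge0}(1+q^x)^2\le4\exp\left(2\int_0^\infty\log(1+e^{-x/m})\,dx\right)=4e^{\pi^2m/6}.
\]
Since $n/m=\pi^2m/6=\pi\sqrt{n/6}$, the pair $(A,B)$ encodes any given partition of $n$ with probability $q^n/Z\ge\frac14e^{-\pi\sqrt{2n/3}}$. By the Hardy--Ramanujan formula~\cite{HR}, the number of partitions of $n$ is asymptotic to $e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$. The uniform measure therefore gives each partition mass $O(n)\,q^n/Z$. Summing over partitions and using~\eqref{eq:constraints}, we get
\[
\P\big((A_\lambda,B_\lambda)\in\mathcal E\big)\le O(n)\,\P\big((A,B)\in\mathcal E,\ |A|=|B|,\ \Sigma A+\Sigma B=n\big).
\]
Condition on $A$ and $B$ outside $\{1,\dots,M\}$. This decides whether $(A,B)\in\mathcal E$, and the two equations then prescribe the values of $U$ and $V$. By Lemma~\ref{lem:fourier}, they hold with conditional probability $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
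Lemmas~\ref{lem:hinge} and~\ref{lem:transfer} give $p(n)\le\P(A_\lambda\tle B_\lambda)\le C_0\,\P(A\tle B)$. For $r(n)$, take $\lambda,\mu,A,B$ independent. Apply Lemma~\ref{lem:transfer} first to $\lambda$ with $\mu$ fixed, and then to $\mu$ with $A$ fixed. Since $B$ has the same law as $A$,
\[
r(n)\le\P(A_\lambda\tle A_\mu)\le C_0\,\P(A\tle A_\mu)\le C_0^2\,\P(A\tle B).\qedhere
\]
\end{proof}

\subsection{A recurrence over blocks}

It remains to estimate the probability in Proposition~\ref{prop:reduce}.

\begin{prop}\label{prop:persist}
We have $\P(F(t)\ge0\text{ for all }t\ge m)=O(n^{-1/50})$.
\end{prop}

Let $L=\lceil12m\rceil$ and $K=\lfloor(\log n)/25\rfloor$. By \emph{block $k$} we mean the variables $\xi_x$ with $kL<x\le(k+1)L$. Split $F(kL)$ into the contributions of the blocks:
\[
F(kL)=\sum_{j\ge0}Y_{k,j},\qquad Y_{k,j}=\sum_{y=jL+1}^{(j+1)L}y\,\xi_{kL+y}.
\]
Each $Y_{k,j}$ is symmetric and depends only on block $k+j$. Put $\sigma_k^2=\Var Y_{k,0}$. On the scale $\sigma_k$, the first term is nearly normal and the others are small.

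\begin{lemma}\label{lem:blocks}
If $n$ is large enough, then for all $1\le k\le K$ and $j\ge1$,
\[
\P(Y_{k,0}\ge-\sigma_k/9)\le0.545\qquad\text{and}\qquad\P(Y_{k,j}\ge10^{-j}\sigma_k)\le\tfrac12\,18^{-j}.
\]
\end{lemma}

\begin{proof}
For $x>L$ we have $q^x\le e^{-12}$, so $\Var\xi_x=2q^x/(1+q^x)^2$ lies between $1.99q^x$ and $2q^x$. For $j\ge1$,
\[
\int_{12j}^\infty z^2e^{-z}\,dz=2(1+12j+72j^2)e^{-12j}\le2(85e^{-12})^j\le2\cdot1900^{-j}.
\]
In particular, the Riemann sum $m^{-3}\sum_{y=1}^Ly^2q^y$ tends to $\int_0^{12}z^2e^{-z}\,dz>1.99$. Thus, for large $n$,
\begin{equation}\label{eq:sigma}
\sigma_k^2\ge1.99\,q^{kL}\sum_{y=1}^Ly^2q^y\ge3.9\,m^3q^{kL}.
\end{equation}
Since $z^2e^{-z}$ decreases for $z\ge2$, we also have
\[
\Var Y_{k,j}\le2m^3q^{kL}\int_{12j}^\infty z^2e^{-z}\,dz\le\frac4{3.9}\,1900^{-j}\sigma_k^2\le1800^{-j}\sigma_k^2 .
\]
The second claim follows from Chebyshev's inequality and symmetry.

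For the first claim we use the central limit theorem in Berry--Esseen form~\cite[\S XVI.5]{Fel}: if a sum of independent centered variables, each bounded by $L$ in absolute value, has variance $\sigma^2$, then its distribution function is uniformly within $O(L/\sigma)$ of that of $N(0,\sigma^2)$. For $k\le K$ we have $q^{kL}\ge e^{-12K-K/m}=\Omega(n^{-12/25})$, so~\eqref{eq:sigma} gives $\sigma_k^2/L^2=\Omega(n^{1/50})$. Therefore
\[
\P(Y_{k,0}\ge-\sigma_k/9)\le\frac12+\frac1{9\sqrt{2\pi}}+O(n^{-1/100})\le0.545.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:persist}]
For $k\ge1$, let $E_k$ be the event that $F(iL)\ge0$ for all integers $i\ge k$. Then $E_k\subseteq E_{k+1}$, and $E_k$ depends only on blocks $k,k+1,\dots$. Since $L\ge m$, it suffices to bound $\P(E_1)$.

Put $\tau_0=-1/9$ and $\tau_j=10^{-j}$ for $j\ge1$. These numbers sum to zero, so $F(kL)\ge0$ forces $Y_{k,j}\ge\tau_j\sigma_k$ for some $j\ge0$. Hence
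\[
E_k\subseteq\bigcup_{j\ge0}\big(\{Y_{k,j}\ge\tau_j\sigma_k\}\cap E_{k+j+1}\big).
\]
The two events in each intersection involve disjoint blocks, so they are independent. By Lemma~\ref{lem:blocks}, for $1\le k\le K$,
\begin{equation}\label{eq:recurrence}
\P(E_k)\le0.545\,\P(E_{k+1})+\frac12\sum_{j\ge1}18^{-j}\,\P(E_{k+j+1}).
\end{equation}
We show by downward induction that $\P(E_k)\le(3/5)^{K-k}$ for all $k\ge1$. For $k\ge K$ the right side is at least $1$. If $k<K$ and the bound holds for all larger indices, then~\eqref{eq:recurrence} gives
\[
\P(E_k)\le\Big(\frac35\Big)^{K-k-1}\bigg(0.545+\frac12\sum_{j\ge1}\Big(\frac5{54}\Big)^j\bigg)\le\Big(\frac35\Big)^{K-k},
\]
because $0.545+5/98<3/5$. Finally, $\log(5/3)>1/2$, so $\P(E_1)\le(3/5)^{K-1}=O(n^{-1/50})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:comparable}]
Combine Propositions~\ref{prop:reduce} and~\ref{prop:persist}.
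\end{proof}

\section{Open Problems}

We chose the exponent $1/50$ to keep the arithmetic simple, and it is far from the exponent $1/2$ in the lower bound of~\cite{ER}. The problem posed in~\cite{MMM}, of deciding whether $p(2n)$ and $r(n)$ have exact decay exponents and of finding them, is not settled here. Proposition~\ref{prop:reduce} bounds both quantities by one probability, which suggests a first step.

\begin{question}
For even $n$, are $p(n)$ and $r(n)$ both within a factor $n^{o(1)}$ of $\P(F(t)\ge0\text{ for all }t\ge m)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BDGJS} P.~Balister, S.~Donderwinkel, C.~Groenland, T.~Johnston and A.~Scott, \emph{Counting graphic sequences via integrated random walks}, arXiv:2301.07022.

\bibitem{BB} D.~Betea and J.~Bouttier, \emph{The periodic Schur process and free fermions at finite temperature}, arXiv:1807.09022.

\bibitem{Blum} K.~Blum, \emph{Bounds on the number of graphical partitions}, arXiv:2103.03196.

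\bibitem{EG} P.~Erd\H{o}s and T.~Gallai, \emph{Graphs with prescribed degrees of vertices} (in Hungarian), Mat. Lapok \textbf{11} (1960), 264--274.

\bibitem{ER} P.~Erd\H{o}s and L.~B.~Richmond, \emph{On graphical partitions}, Combinatorica \textbf{13} (1993), 57--63.

\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{Fri} B.~Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. \textbf{337} (1993), 703--735.

\bibitem{Hal} G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Some simple inequalities satisfied by convex functions}, Messenger Math. \textbf{58} (1929), 145--152.

\bibitem{HR} G.~H.~Hardy and S.~Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

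\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MMM} S.~Melczer, M.~Michelen and S.~Mukherjee, \emph{Asymptotic bounds on graphical partitions and partition comparability}, Int. Math. Res. Not. \textbf{2021}, no.~4, 2842--2860; arXiv:2003.12872.

\bibitem{Pit99} B.~Pittel, \emph{Confirming two conjectures about the integer partitions}, J. Combin. Theory Ser. A \textbf{88} (1999), 123--135.

\bibitem{Pit18} B.~Pittel, \emph{Asymptotic joint distribution of the extremities of a random Young diagram and enumeration of graphical partitions}, Adv. Math. \textbf{330} (2018), 280--306; arXiv:1603.00923.

\end{thebibliography}

\end{document}
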